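\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BHH}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[A short construction of non-proper $H$-planes]
{A Short Construction of Non-properly Embedded $H$-Planes in $\BHH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coskunuzer, Meeks and Tinaglia that
$\BHH$ contains a complete, stable, non-properly embedded plane of constant
mean curvature $H$ for each $H\in(0,\frac12)$. The plane comes from one
application of the implicit function theorem on a strip.
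\end{abstract}

\maketitle

\section{Introduction}

In $\R^3$, a complete embedded surface with finite topology and constant mean
curvature $H$ is necessarily proper. This is due to Colding and
Minicozzi~\cite{cm} when $H=0$ and to Meeks and Tinaglia~\cite{mt} when
$H\neq0$. Coskunuzer, Meeks and Tinaglia~\cite{cmt2} showed that the
corresponding statement fails in $\BHH$ for $0<H<1/2$. In this paper we give a
simpler proof of their theorem, which is stated next. Mean curvature is the
average of the principal curvatures; stability and the catenoids are recalled
in Section~\ref{prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{cmt2}}]\label{main}
Let $0<H<1/2$. Then $\BHH$ contains an embedded surface $\Sigma_H$ of constant
mean curvature $H$ which is complete, stable and simply-connected, and for
which the following hold.
\begin{enumerate}
\item There are two stable catenoids $C_1,C_2\subset\BHH$ of constant mean
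curvature $H$, with a common axis $L$, such that $\overline{\Sigma}_H$ is a
lamination whose three leaves are $\Sigma_H$, $C_1$ and $C_2$. Thus $\Sigma_H$
is not proper.
\item Each integral curve of the rotational Killing field $K_L$ about $L$ lying
between $C_1$ and $C_2$ meets $\Sigma_H$ exactly once, and does so
transversely. The rotations of $\Sigma_H$ about $L$ through the angles in
$[0,2\pi)$, together with $C_1$ and $C_2$, foliate the closed region between
the catenoids.
\end{enumerate}
\end{theorem}

Non-proper examples were found earlier by Rodr\'{\i}guez and Tinaglia~\cite{rt}
in $\BHH$ for $H=0$, and by Coskunuzer, Meeks and Tinaglia~\cite{cmt1} in
$\mathbb{H}^3$ for $0\leq H<1$. It is conjectured in~\cite{cmt2} that there are
none of finite topology in $\BHH$ when $H\geq1/2$.

The only previous proof of Theorem~\ref{main} that we know is the original one.
It first finds two disjoint catenoids by integral estimates. It then builds
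barriers and a compact exhaustion in the universal cover of the region between
them, and solves a sequence of Plateau problems with integral currents.
Curvature estimates give a limit lamination, and a linking argument selects a
leaf.

None of these steps is needed here. We write the surface in cylindrical
coordinates as a graph $\rho=v(\theta,t)$ over all $(\theta,t)\in\R^2$. An
explicit substitution turns the mean curvature equation into a regular elliptic
equation on a closed strip, whose edges represent $t=\pm\infty$. We solve it
with small increasing boundary values, and the maximum principle gives
$v_\theta>0$. The catenoids are then the limits of $v$ as $\theta\to\pm\infty$,
and they are disjoint because $v$ is increasing. The analytic tools are the
implicit function theorem, Schauder theory and the maximum principle. As
in~\cite{cmt2}, the limit catenoids are not prescribed in advance; ours have
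large necks and are close to each other.

The idea of unwrapping the angle $\theta$ and looking for a surface transverse
to the rotations is from~\cite{cmt1,cmt2}. The method of extending the mean
curvature operator to infinity, and prescribing the asymptotic horizontal
distance to a model surface by the implicit function theorem, was used by
Cartier and Hauswirth~\cite{ch} for graphs and annuli with $H=1/2$. See
also~\cite{fmmr} for a related deformation theory of minimal annuli. Our
contribution is the substitution in Section~\ref{examples} and its use with
monotone, rather than periodic, data at infinity.

\section{Preliminaries}\label{prelim}

In this section we record the mean curvature equation, its rotational
solutions, and two linear lemmas. Fix $H\in(0,\frac12)$. We use coordinates
$(\rho,\theta,t)$ in which the metric of $\BHH$ is
$d\rho^2+\sinh^2\!\rho\,d\theta^2+dt^2$. The axis $L$ is $\{\rho=0\}$, and
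$K_L=\partial_\theta$.

\subsection{Radial graphs and stability}

A function $v\colon\R^2\to(0,\infty)$, not assumed periodic in $\theta$,
defines an immersion
\[
X_v(\theta,t)=(v(\theta,t),\ \theta \bmod 2\pi,\ t).
\]
Put
\[
p=v_t,\qquad q=\frac{v_\theta}{\sinh v},\qquad W=\sqrt{1+p^2+q^2}.
\]
Let $N=\nabla(\rho-v)/|\nabla(\rho-v)|$. The mean curvature $H_v$ of $X_v$ with
respect to $-N$ is given by
\[
2H_v=\operatorname{div}N
=\frac{\partial_\rho(N^\rho\sinh\rho)}{\sinh\rho}
+\partial_\theta N^\theta+\partial_tN^t \qquad\text{at }\rho=v.
\]
Expanding, we find that $2W^3(H-H_v)$ equals
\begin{equation}\label{M}
\begin{split}
\M(v):={}&(1+q^2)v_{tt}-2pq\frac{v_{\theta t}}{\sinh v}
+(1+p^2)\frac{v_{\theta\theta}}{\sinh^2v}\\
&-(W^2+q^2)\coth v+2HW^3.
\end{split}
\end{equation}
So $X_v$ has constant mean curvature $H$ when $\M(v)=0$. This equation is
elliptic, and its $C^{2,\alpha}_{\rm loc}$ solutions are smooth.

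Let $J=\Delta+|\mathrm{II}|^2+\operatorname{Ric}(N,N)$ be the Jacobi operator
of a constant mean curvature surface. The surface is {\em stable} if
$-\int\zeta J\zeta\geq0$ for all smooth compactly supported $\zeta$. We use the
familiar criterion (compare~\cite{fs}) that the surface is stable if it carries
a function $\psi>0$ with $J\psi\leq0$. Indeed, integration by parts gives
\[
-\int\zeta J\zeta
=\int\Big(\psi^2|\nabla(\zeta/\psi)|^2-\zeta^2\frac{J\psi}{\psi}\Big)\geq0.
\]
A variation $\varphi$ of $v$ has normal speed
$\varphi\langle\partial_\rho,N\rangle=\varphi/W$. By the formula for the
variation of mean curvature, the linearization of $\M$ at a solution $v$ is
therefore
\begin{equation}\label{jacobi}
\M'(v)\varphi=W^3J(\varphi/W).
\end{equation}

\subsection{The $H$-catenoids}\label{catenoids}

For $v=b(t)$, the equation $\M(v)=0$ is the second order ordinary differential
equation
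\begin{equation}\label{ode}
b''=(1+b'^2)\coth b-2H(1+b'^2)^{3/2}.
\end{equation}
It has the first integral $d=(1+b'^2)^{-1/2}\sinh b-2H\cosh b$. If $b(0)>0$ and
$b'(0)=0$, then $d>-2H$ and $b''(0)>0$. The two halves of the curve $\rho=b(t)$
then satisfy
\[
\frac{dt}{d\rho}=\pm\frac{d+2H\cosh\rho}{\sqrt{\sinh^2\rho-(d+2H\cosh\rho)^2}}.
\]
The surface of revolution of this curve is, by definition, the embedded
{\em $H$-catenoid} $\mathcal{C}^H_d$ of~\cite{nsst} and~\cite{cmt2}. In
particular, every positive even solution of~\eqref{ode} on $\R$ describes an
$H$-catenoid with axis $L$.

\subsection{A linear operator on a strip}

Fix $\alpha\in(0,1)$ and set
\[
a=\frac{\sqrt{1-4H^2}}{2H},\qquad S=\{(s,y)\in\R^2 : |y|\leq a\},\qquad
P_0=\partial_y^2+\frac{1}{(1+y^2)^{2}}\,\partial_s^2 .
\]
We write $C^{k,\alpha}(S)$ for the Banach space of functions with finite
$C^{k,\alpha}$ norm on the whole of $S$. The subspace $C^{2,\alpha}_0(S)$
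consists of the functions that vanish on $\partial S$. No decay in $s$ is
imposed.

\begin{lemma}[Maximum principle]\label{max}
There is a $\delta>0$ with the following property. Let $P$ be a linear second
order operator on $S$ whose coefficients, including those of lower order, are
continuous and differ from those of $P_0$ by at most $\delta$. Then:
\begin{enumerate}
\item $P\cos(y/a)<0$ on $S$.
\item Let $z\in C^0(S)\cap C^2(\Int S)$ be bounded, with $Pz=0$. If $z\geq0$ on
$\partial S$, then $z\geq0$ on $S$. If $z>0$ on $\partial S$, then $z>0$ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be either $\cos(y/a)$ or $\cosh(\frac{s}{2a})\cos(y/a)$. Then
$h\geq\cos1>0$ and $P_0h\leq-\frac{3}{4a^2}h$. The first and second derivatives
of $h$ are bounded in absolute value by a constant times $h$. Hence, for small
$\delta$, the operator $P$ is uniformly elliptic and $Ph<0$. The first choice
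of $h$ gives~(1).

For (2) we use the second choice in the usual Phragm\'en--Lindel\"of argument.
Suppose that $z$ is negative somewhere. Since $z/h\to0$ as $|s|\to\infty$, the
quotient $z/h$ has a minimum $-\lambda<0$ at an interior point. The function
$z+\lambda h\geq0$ vanishes at that point, so $0\leq P(z+\lambda h)=\lambda Ph$
there, a contradiction. The strict inequality now follows from the strong
maximum principle: a non-negative solution with an interior zero vanishes
identically~\cite[Section 3.2]{gt}.
\end{proof}

\begin{lemma}[Dirichlet problem]\label{iso}
The map $P_0\colon C^{2,\alpha}_0(S)\to C^{0,\alpha}(S)$ is an isomorphism.
\end{lemma}

This is standard Schauder theory. Since $S$ is not compact, we include the
short proof in the Appendix.

\section{The Examples}\label{examples}

The construction has three steps. We first solve~\eqref{ode} with $\coth b$
replaced by $1$, its limit far from the axis. Next we use the slope of this
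solution as a coordinate in place of $t$, which transfers the equation
$\M(v)=0$ to the strip $S$. Finally we solve the new equation with increasing
boundary values.

\subsection{The model profile}

Let
\[
f(y)=1+y^2-2H(1+y^2)^{3/2}.
\]
This smooth even function is positive on $(-a,a)$ and vanishes at $\pm a$.
Hence the solution $y(t)$ of
\[
y'=f(y),\qquad y(0)=0,
\]
is an odd diffeomorphism from $\R$ onto $(-a,a)$. Define a positive even
function $\beta$ by
\begin{equation}\label{beta}
e^{-\beta(t)}=(1+y^2)^{-1/2}-2H=(1+y^2)^{-3/2}f(y),\qquad y=y(t).
\end{equation}
Differentiating the first equality gives $\beta'=y$, and so $\beta''=f(\beta')$.

Geometrically, $\beta$ is the profile of a surface of constant mean curvature
$H$ invariant under parabolic translations; such surfaces are studied
in~\cite{se}. We will not need this interpretation.

\subsection{The equation on the strip}

Given $0<\ve<\frac18$ and $w\in C^2(S)$ with $|w|<1$, set
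\begin{equation}\label{ansatz}
v(\theta,t)=\log\frac1\ve+\beta(t)+w\Big(\frac{\theta}{2\ve},\,y(t)\Big).
\end{equation}
Note that $v>\log8-1>1$. The point of the next lemma is that $\M(v)$ is
divisible by $f(y)^2$, and that the quotient degenerates neither at $y=\pm a$
nor at $\ve=0$.

\begin{lemma}\label{strip}
There is an operator $F_\ve[w]=F(\ve,y,w,Dw,D^2w)$, where $F$ is smooth for
$|\ve|<\frac18$, $|y|\leq a$, $|w|<1$ and all values of $Dw$ and $D^2w$, such
that:
\begin{enumerate}
\item $\M(v)=f(y)^2F_\ve[w]$ when $\ve>0$ and $v$ is given by~\eqref{ansatz}.
\item $F_0[0]=0$, and the linearization of $F_0$ at $w=0$ is $P_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f$ and $f'$ for $f(y)$ and $f'(y)$, and put
\[
k=\frac{e^{-w}}{(1+y^2)^{3/2}},\qquad \sigma=\frac{k}{1-\ve^2f^2k^2}.
\]
Both are smooth on the stated domain, where $|\ve fk|<e/8$. By~\eqref{beta} we
have $e^{-v}=\ve fk$, and so
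\[
\frac1{\sinh v}=2\ve f\sigma,\qquad \coth v-1=2\ve^2f^2k\sigma .
\]
Since $\partial_t=f\partial_y$ and $\partial_\theta=\frac1{2\ve}\partial_s$, it
follows that
\begin{gather}
p=y+fw_y,\qquad q=f\sigma w_s,\qquad v_{tt}=f+ff'w_y+f^2w_{yy},\label{pq}\\
\frac{v_{\theta t}}{\sinh v}=f^2\sigma w_{sy},\qquad
\frac{v_{\theta\theta}}{\sinh^2v}=f^2\sigma^2w_{ss}.\notag
\end{gather}
Taylor's formula gives
\[
f(p)=f+ff'w_y+Af^2w_y^2,\qquad 2HW^3=2H(1+p^2)^{3/2}+Bq^2,
\]
with the smooth coefficients
\[
A=\int_0^1(1-\tau)f''(y+\tau fw_y)\,d\tau,\qquad
B=3H\int_0^1\sqrt{1+p^2+\tau q^2}\,d\tau .
\]
Now regroup~\eqref{M} as
\[
\begin{split}
\M(v)={}&\big[v_{tt}-f(p)\big]+(1+p^2)\frac{v_{\theta\theta}}{\sinh^2v}
-2pq\frac{v_{\theta t}}{\sinh v}\\
&+(v_{tt}-2+B)q^2-(W^2+q^2)(\coth v-1).
\end{split}
\]
The bracket equals $f^2(w_{yy}-Aw_y^2)$, and each of the other terms also
contains the factor $f^2$. Thus (1) holds with
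\[
\begin{split}
F={}&w_{yy}-Aw_y^2
+\sigma^2\big[(1+p^2)w_{ss}-2pf\,w_sw_{sy}+(v_{tt}-2+B)w_s^2\big]\\
&-2\ve^2k\sigma(W^2+q^2).
\end{split}
\]
Here $p$, $q$ and $v_{tt}$ abbreviate the expressions in~\eqref{pq}, so $F$ is
defined and smooth on the whole of the stated domain.

When $\ve=0$, every term other than $w_{yy}+\sigma^2(1+p^2)w_{ss}$ vanishes to
second order in $(w,Dw,D^2w)$. At $w\equiv0$ we then have
$\sigma^2(1+p^2)=(1+y^2)^{-2}$. This proves~(2).
\end{proof}

\subsection{A monotone solution}

Let $P_{\ve,w}$ be the linearization of $F_\ve$ at $w$. Its coefficients are
partial derivatives of $F$, evaluated at $(\ve,y,w,Dw,D^2w)$, and
$P_{0,0}=P_0$. We can therefore fix $\ve_0\in(0,\frac18)$ such that
\begin{equation}\label{small}
\text{Lemma~\ref{max} applies to $P_{\ve,w}$ if $|\ve|\leq\ve_0$ and
$\|w\|_{C^2(S)}\leq\ve_0$.}
\end{equation}

\begin{proposition}\label{solution}
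For every sufficiently small $\ve\in(0,\ve_0)$ there is a function
$w\in C^{2,\alpha}(S)$, even in $y$, such that
\[
F_\ve[w]=0,\qquad \|w\|_{C^2(S)}\leq\ve_0,\qquad w_s>0\ \text{ on } S.
\]
\end{proposition}

\begin{proof}
On a neighborhood of $(0,0)$ in $\R\times C^{2,\alpha}_0(S)$, define
\[
\Phi(\ve,u)=F_\ve[\ve\tanh s+u]\in C^{0,\alpha}(S).
\]
The map $\Phi$ is continuously differentiable, because $F$ is smooth and does
not involve $s$, and its arguments stay in a compact subset of its domain. By
Lemmas~\ref{strip} and~\ref{iso}, $\Phi(0,0)=0$ and $D_u\Phi(0,0)=P_0$ is an
isomorphism. The implicit function theorem gives a ball about $0$ which, for
each small $\ve$, contains exactly one solution $u_\ve$ of $\Phi(\ve,u)=0$.
Moreover $u_\ve\to0$ as $\ve\to0$.

Take $\ve>0$ so small that $w=\ve\tanh s+u_\ve$ has $C^2$ norm at most $\ve_0$.
The equation $\M(v)=0$ is invariant under $t\mapsto-t$, so $F_\ve[w]=0$ is
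invariant under $y\mapsto-y$. By uniqueness, $w$ is even in $y$.

Since $v$ is smooth, $w$ is smooth in $\Int S$. Differentiating $F_\ve[w]=0$ in
$s$ gives $P_{\ve,w}w_s=0$. The function $w_s$ is bounded and continuous on
$S$, and it equals $\ve/\cosh^2s>0$ on $\partial S$. By~\eqref{small} and
Lemma~\ref{max}, it is positive on $S$.
\end{proof}

\section{The proof of Theorem~\ref{main}}

Fix $\ve$ and $w$ as in Proposition~\ref{solution}, and define $v$
by~\eqref{ansatz}. Then
\[
\M(v)=0,\qquad v>1,\qquad v_\theta>0\qquad\text{on }\R^2 .
\]
We show that $\Sigma_H:=X_v(\R^2)$, which has constant mean curvature $H$, has
all the required properties. Since $w$ is bounded and increasing in $s$, the
limits
\[
b_1(t)=\lim_{\theta\to-\infty}v(\theta,t),\qquad
b_2(t)=\lim_{\theta\to+\infty}v(\theta,t)
\]
exist, and $1\leq b_1<b_2<\infty$. Let
\[
C_i=\{\rho=b_i(t)\},\qquad \Omega=\{b_1(t)\leq\rho\leq b_2(t)\}.
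\]

\begin{claim}\label{limits}
$C_1$ and $C_2$ are disjoint $H$-catenoids with axis $L$. The translates
$v(\theta+\tau,t)$ converge smoothly on compact sets to $b_1(t)$ as
$\tau\to-\infty$, and to $b_2(t)$ as $\tau\to+\infty$.
\end{claim}

\begin{proof}
The translates solve $\M=0$. They are uniformly bounded in $C^{2,\alpha}$ on
each compact set, because $w\in C^{2,\alpha}(S)$. Interior Schauder estimates
bound their higher derivatives, so by the Arzel\`a--Ascoli theorem the
pointwise convergence is smooth on compact sets. Hence $b_1<b_2$ are positive
even solutions of~\eqref{ode}, and Section~\ref{catenoids} applies.
\end{proof}

\begin{claim}\label{plane}
$\Sigma_H$ is a complete embedded plane, closed in $\Int\Omega$. It meets each
integral curve of $\partial_\theta$ in $\Int\Omega$ exactly once, transversely.
\end{claim}

\begin{proof}
Since $v_\theta>0$, the map $(\theta,t)\mapsto(v(\theta,t),t)$ is a
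diffeomorphism from $\R^2$ onto $D=\{(\rho,t) : b_1(t)<\rho<b_2(t)\}$. Write
its inverse as $(\rho,t)\mapsto(\Theta(\rho,t),t)$. In
$\Int\Omega=D\times(\R/2\pi\mathbb{Z})$, the surface $\Sigma_H$ is the graph of
the smooth map $\Theta\bmod2\pi$ over $D$. This proves everything except
completeness. The induced metric is
\[
dv^2+\sinh^2\!v\,d\theta^2+dt^2\geq d\theta^2+dt^2,
\]
so it is complete on $\R^2$.
\end{proof}

\begin{claim}\label{lamination}
The rotations of $\Sigma_H$ through the angles in $[0,2\pi)$, together with
$C_1$ and $C_2$, foliate $\Omega$. The closure of $\Sigma_H$ is a lamination
with leaves $\Sigma_H$, $C_1$ and $C_2$.
\end{claim}

\begin{proof}
By Claim~\ref{plane}, these surfaces partition $\Omega$. To obtain charts, set
$v(-\infty,t)=b_1(t)$ and $v(+\infty,t)=b_2(t)$. For an open interval $I$ of
length less than $2\pi$, consider the map
\begin{gather*}
I\times\R\times[-\infty,+\infty]\longrightarrow\Omega\cap\{\theta\in I\},\\
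(\theta,t,\tau)\longmapsto(v(\theta+\tau,t),\theta,t).
\end{gather*}
It is a continuous proper bijection, hence a homeomorphism. By
Claim~\ref{limits}, its plaques $\{\tau=\text{constant}\}$ vary continuously in
the smooth topology. For finite $\tau$ the plaque lies in the rotation of
$\Sigma_H$ through $-\tau$, and the two extreme plaques lie in $C_1$ and $C_2$.
These maps are thus foliation charts for $\Omega$.

In each chart, $\Sigma_H$ is the union of the plaques with
$\tau\in2\pi\mathbb{Z}$. Its closure is therefore the union of the plaques over
the closed set $2\pi\mathbb{Z}\cup\{\pm\infty\}$. Since $\Omega$ is closed in
$\BHH$, we conclude that $\overline{\Sigma}_H=\Sigma_H\cup C_1\cup C_2$ is a
lamination with these three leaves.
\end{proof}

\begin{claim}\label{stable}
$\Sigma_H$, $C_1$ and $C_2$ are stable.
\end{claim}

\begin{proof}
Let $\varphi=\cos(y(t)/a)>0$. On $\Sigma_H$, equation~\eqref{jacobi} and
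Lemma~\ref{strip}(1) give
\[
W^3J(\varphi/W)=\M'(v)\varphi=f(y)^2\,P_{\ve,w}\cos(y/a).
\]
The right side is negative by~\eqref{small} and Lemma~\ref{max}(1), so
$\Sigma_H$ is stable.

Under~\eqref{ansatz}, the functions $b_1,b_2$ correspond to the limits
$w_1(y),w_2(y)$ of $w$ as $s\to\mp\infty$. The $s$-translates of $w$ are
bounded in $C^{2,\alpha}(S)$, so they converge in $C^2$ on compact subsets of
$S$, and $\|w_i\|_{C^2(S)}\leq\ve_0$. The same computation thus gives
$J(\varphi/W)<0$ for $X_{b_i}$. In this case $\varphi/W$ depends only on $t$,
so it is a function on $C_i$ itself. Hence $C_i$ is stable.
\end{proof}

By Claim~\ref{lamination}, $\Sigma_H$ is not closed in $\BHH$, so it is not
proper. Claims~\ref{limits}--\ref{stable} contain all the other assertions of
Theorem~\ref{main}. \qed

\section{Appendix: The Dirichlet problem on the strip}

We use two classical facts. First, on a bounded smooth domain $U$, for each
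$g\in C^{0,\alpha}(\overline U)$ there is a solution
$u\in C^{2,\alpha}(\overline U)$ of $P_0u=g$ with $u=0$ on
$\partial U$~\cite[Theorem 6.14]{gt}. Second, let
$R_r=[c-r,c+r]\times[-a,a]$. If $u\in C^{2,\alpha}(R_2)$ vanishes where
$y=\pm a$, then the interior and boundary Schauder
estimates~\cite[Corollaries 6.3 and 6.7]{gt} give
\begin{equation}\label{schauder}
\|u\|_{C^{2,\alpha}(R_1)}\leq
C\big(\|u\|_{C^0(R_2)}+\|P_0u\|_{C^{0,\alpha}(R_2)}\big).
\end{equation}
The constant $C$ does not depend on $c$, since $P_0$ commutes with translations
in~$s$.

\begin{proof}[Proof of Lemma~\ref{iso}]
The map is bounded, and it is injective by Lemma~\ref{max}(2) applied to
$\pm u$. Given $g\in C^{0,\alpha}(S)$, choose bounded smooth domains $U_n$ with
$(-n,n)\times(-a,a)\subset U_n\subset S$. Solve $P_0u_n=g$ in $U_n$ with zero
boundary values. Since $P_0(a^2-y^2)=-2$, the weak maximum principle gives
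\[
|u_n|\leq\tfrac12(a^2-y^2)\sup|g| .
\]
By~\eqref{schauder}, the $C^{2,\alpha}$ norm of $u_n$ on
$S\cap\{|s|\leq n-1\}$ is at most $C'\|g\|_{C^{0,\alpha}(S)}$, with $C'$
independent of $n\geq2$ and of $g$. A subsequence therefore converges in $C^2$
on compact subsets of $S$. The limit $u$ lies in $C^{2,\alpha}_0(S)$, satisfies
the same bound, and solves $P_0u=g$.
\end{proof}

\end{document}
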